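\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Comm}{Comm}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Tt}{\mathbb{T}}
\newcommand{\Ee}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
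\newcommand{\h}{\mathfrak{h}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mods}[1]{\,(\mathrm{mod}\,{#1})}

\numberwithin{equation}{section}

\begin{document}

\title{Unipotent mixing for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the unipotent mixing conjecture on every hyperbolic surface of finite area, arithmetic or not, for all moduli and any number of factors. More generally, we give a necessary and sufficient condition for the joint equidistribution of discrete abelian horospheres in quotients of semisimple Lie groups by arbitrary irreducible lattices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}

Let $\Gamma\subset\PSL_2(\Rr)$ be a lattice containing the translation $z\mapsto z+1$, and let $X=\Gamma\backslash\Hh$, equipped with its hyperbolic probability measure. Sarnak \cite{Sa1} proved that the closed horocycle of height $1/q$ equidistributes in $X$ as $q\to\infty$. The $q$ points $(a+i)/q$ are spaced at unit distance along this horocycle, and multiplication by a unit $b$ modulo $q$ permutes them. The unipotent mixing problem asks when a point and its image become independent. Put
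$$\Lambda_{q,b}=\{(n_1,n_2)\in\Zz^2\mid n_1+bn_2\equiv0\mods q\},\qquad s(q;b)=\min_{\mathbf 0\neq\mathbf n\in\Lambda_{q,b}}|\mathbf n|,$$
and for a tuple $\mathbf b=(b_1,\dots,b_d)$ of units put $s(q;\mathbf b)=\min_{j\neq l}s(q;b_lb_j^{-1})$ and
$$H_{q,\mathbf b}=\Big\{\Big(\frac{ab_1+i}{q},\dots,\frac{ab_d+i}{q}\Big)\mid a\mods q\Big\}\subseteq X^d.$$
All such sets are counted with multiplicity. Blomer and Michel \cite[Theorem 1.1, Corollary 1.2]{BM} showed that $H_{q,\mathbf b}$ equidistributes as $s(q;\mathbf b)\to\infty$, when $q$ is prime and $\Gamma$ is the modular group or a group $\Gamma_0(D)$. Assing \cite{As} extended their theorem for the modular group and $d=2$ to all moduli.

These proofs are tied to congruence subgroups. They combine bounds for sums of Hecke eigenvalues with measure rigidity on an $S$-arithmetic cover, above all the joinings theorem of Einsiedler and Lindenstrauss \cite{EL}. For \emph{continuous} pairs of horocycles one can instead use unipotent dynamics, as was done by Marklof \cite[Theorem 10.2]{Mk} and by Burrin \cite{Bu}. Burrin treats all non-uniform lattices, and she asks for an argument of this kind in the discrete case. We give such an argument, and find that arithmeticity is not needed.

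\begin{theorem}\label{main1}
Let $\Gamma\subset\PSL_2(\Rr)$ be any lattice containing $z\mapsto z+1$, and let $d\geq2$. Let $q\to\infty$ through arbitrary integers and let $\mathbf b\in((\Zz/q\Zz)^\times)^d$.
\begin{enumerate}
\item[(a)] If $s(q;\mathbf b)\to\infty$, then $H_{q,\mathbf b}$ equidistributes in $X^d$. The converse holds if $\Gamma$ is commensurable with $\PSL_2(\Zz)$.
\item[(b)] If $\Gamma$ is not arithmetic, then $H_{q,\mathbf b}$ equidistributes as soon as $\gcd(q,b_j\pm b_l)=o(q)$ for all $j\neq l$ and both signs.
\end{enumerate}
\end{theorem}

Thus on a non-arithmetic surface and for prime $q$, mixing holds uniformly for \emph{all} multipliers $b\neq\pm1$. The horocycles need not be closed, and the surface need not have a cusp. Write $u(s)=\left(\begin{smallmatrix}1&s\\0&1\end{smallmatrix}\right)$, and let $[a]_q\in\{0,\dots,q-1\}$ be the residue of $a$.

\begin{theorem}\label{main2}
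Let $\Gamma\subset G=\PSL_2(\Rr)$ be any cocompact lattice. As $s(q;\mathbf b)\to\infty$, the sets
$$\big\{\big(y_1u([ab_1]_q),\dots,y_du([ab_d]_q)\big)\mid a\mods q\big\}$$
equidistribute in $(\Gamma\backslash G)^d$, uniformly in $y_1,\dots,y_d\in\Gamma\backslash G$.
\end{theorem}

The method also works in higher rank. For $\mathbf a\in(\Zz/q\Zz)^k$ consider the unimodular lattice
$$L_q(\mathbf a)=q^{-1/(k+1)}\{(\mathbf m,m')\in\Zz^k\times\Zz\mid m'\equiv\mathbf m\cdot\mathbf a\mods q\}.$$
For $B\in\GL_k(\Zz/q\Zz)$ let $s^\ast(q;B)$ be the minimum of $N+\|R\|$ over the integers $N\geq1$ and integral matrices $R$ with $NB\equiv R\mods q$.

\begin{theorem}\label{main3}
Fix $k\geq1$ and $d\geq2$. Let $q\to\infty$ and $B_1,\dots,B_d\in\GL_k(\Zz/q\Zz)$. The sets
$$\big\{\big(L_q(B_1\mathbf a),\dots,L_q(B_d\mathbf a)\big)\mid\mathbf a\in(\Zz/q\Zz)^k\big\}$$
equidistribute in $(\SL_{k+1}(\Zz)\backslash\SL_{k+1}(\Rr))^d$ if and only if $s^\ast(q;B_lB_j^{-1})\to\infty$ for all $j\neq l$.
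\end{theorem}

All three theorems follow from a single criterion. For $1\leq j\leq d$ we fix
\begin{itemize}
\item a connected semisimple Lie group $G_j$ with trivial centre and Lie algebra $\g_j\neq0$, and an irreducible lattice $\Gamma_j\subset G_j$;
\item a grading $\g_j=\g_j^-\oplus\g_j^0\oplus\g_j^+$ of the Lie algebra in degrees $-1,0,1$, such that $\g_j^0$ contains no non-zero ideal of $\g_j$ (so $G_j$ has no compact factor);
\item an isomorphism of Lie groups $u_j:\Rr^{k_j}\to\exp(\g_j^+)$.
\end{itemize}
We regard $G_j$ as the identity component of $\Aut(\g_j)$. Let $\alpha_j(T)\in G_j$ act on $\g_j^-,\g_j^0,\g_j^+$ by $T,1,T^{-1}$, so that $u_j(s)\alpha_j(T)=\alpha_j(T)u_j(Ts)$. Put $X_j=\Gamma_j\backslash G_j$ and $\bX=\prod_jX_j$, with Haar probability measure $\mu_\bX$. Let $\Comm(\Gamma_j,\Gamma_l)$ be the set of Lie algebra isomorphisms $\gamma:\g_j\to\g_l$ for which $\gamma\Gamma_j\gamma^{-1}$ is commensurable with $\Gamma_l$.

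The following data vary with an index $n\to\infty$, which we suppress: bounded elements $g_j\in G_j$, real numbers $T_j\to\infty$, a finite subgroup $\Sigma$ of $\Tt^{k_1}\times\dots\times\Tt^{k_d}$, where $\Tt=\Rr/\Zz$, and a coset $\Omega$ of $\Sigma$. We assume that for each $j$
\begin{equation}\label{dense}
\text{the projection $\Sigma_j$ of $\Sigma$ to $\Tt^{k_j}$ is $O(1/T_j)$-dense.}
\end{equation}
For $t=(t_1,\dots,t_d)$ in the torus let $\{t_j\}\in[0,1)^{k_j}$ be the representative of $t_j$, and set
$$\xi_j(t)=g_ju_j(\{t_j\})\alpha_j(T_j)\in G_j,\qquad x(t)=(\Gamma_j\xi_j(t))_{1\leq j\leq d}\in\bX.$$

\begin{theorem}\label{main4}
Assume \eqref{dense}. The sets $\{x(t)\mid t\in\Omega\}$ equidistribute in $\bX$ if and only if for all $j\neq l$, every fixed $\gamma\in\Comm(\Gamma_j,\Gamma_l)$ and every fixed $C>0$ we have
\begin{equation}\label{unlinked}
\frac1{\#\Omega}\#\big\{t\in\Omega\mid\|\xi_l(t)^{-1}\gamma\,\xi_j(t)\|\leq C\big\}\to0.
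\end{equation}
\end{theorem}

So the only obstruction is that one fixed commensuration carries a positive proportion of one discrete horosphere to within bounded distance of the corresponding points of another. The theorem applies, for example, to all real hyperbolic manifolds of finite volume, to Hilbert modular groups and to Siegel modular groups. On modular curves it gives an exact answer for shifted horocycles of different heights. On a torus, $\|\cdot\|$ denotes the distance to $0$.

\begin{cor}\label{cor1}
Let $\Gamma$ in Theorem \ref{main1} be commensurable with $\PSL_2(\Zz)$. Let $b\in(\Zz/q\Zz)^\times$, $\beta_1,\beta_2\in\Rr$ and $T_1,T_2\ll q$ vary with $T_1,T_2\to\infty$. The sets
$$\Big\{\Big(\frac aq+\beta_1+\frac i{T_1},\ \frac{ab}q+\beta_2+\frac i{T_2}\Big)\mid a\mods q\Big\}$$
equidistribute in $X\times X$ if and only if
\begin{equation}\label{crit}
\frac{T_1}{T_2}+\frac{T_2}{T_1}+\min_{\mathbf0\neq\mathbf n\in\Lambda_{q,b}}\big(|\mathbf n|+T_1\|n_1\beta_1+n_2\beta_2\|\big)\to\infty.
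\end{equation}
\end{cor}

The proof shows moreover that one of two horocycles can be replaced by any deterministic sequence.

\begin{cor}\label{cor2}
Let $\Gamma$ be as in Theorem \ref{main1}, and let $f$ be a bounded continuous function on $X$ of mean zero. Let $S$ be a continuous self-map of a compact metric space $Y$ with zero topological entropy, and let $\Phi\in C(Y)$. For $b\in(\Zz/q\Zz)^\times$ with $s(q;b)\to\infty$ we have, uniformly in $y\in Y$,
$$\frac1q\sum_{0\leq a<q}\Phi(S^ay)\,f\Big(\frac{ab+i}q\Big)\to0.$$
\end{cor}

\begin{remark}
Hypothesis \eqref{dense} says that each discrete horosphere has bounded gaps. It cannot simply be omitted: for the modular group and $(a,q)=1$, all the points $a/q+i/q^2$ lie on the closed horocycle of height $1$.
\end{remark}

\begin{remark}
Our results give no rate of convergence, because they rest on Ratner's measure classification. Effective equidistribution theorems for arithmetic quotients of products of $\SL_2$ are proved in \cite{LMW} and announced in \cite{LMY}; we do not use them. We also do not treat non-abelian horospherical subgroups, or the non-linear relations between the entries that are proposed in \cite[Section 1.2]{BM}.
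\end{remark}

\subsection{Principle of the proof}

Consider $d=2$ and $\mathbf b=(1,b)$ with $s(q;b)\to\infty$. The shift $a\mapsto a+1$ moves the first point by one step of the horocycle flow, but throws the second point far away. The shift $a\mapsto a+b^{-1}$ does the opposite. So a limit measure has no visible unipotent invariance. The idea is to use the two shifts one after the other, exploiting the fact that they commute.

First we discard the first factor, and look at $M$ translates of the second:
$$\Big(\frac{(a+1)b+i}q,\ \frac{(a+2)b+i}q,\ \dots,\ \frac{(a+M)b+i}q\Big).$$
Now $a\mapsto a+b^{-1}$ does act by a unipotent element, so Ratner's theorem applies. Since $b/q$ is not within $O(1/q)$ of a rational number with bounded denominator, these $M$ points become independent. Thus along $a\mapsto a+1$ the second factor looks like a Bernoulli process. The first factor is a horocycle orbit, which has zero entropy. By Furstenberg's disjointness principle \cite{Fu}, the two are independent.

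In general we divide the factors into classes that share the same unipotent shifts (Section \ref{sec2}). A single class is treated in Section \ref{sec3}. That section adapts known techniques: Ratner's description of joinings \cite{Ra1,Ra2}, the linearization method of Dani and Margulis \cite{DM}, and a variant of a lemma of Shah \cite{Sh}. In Section \ref{sec4} we induct on the number of classes. The number of factors grows in this induction, so the general statement is useful even for pairs. We prove the required disjointness by a large deviation estimate, as in the familiar deduction of Sarnak's M\"obius conjecture from Chowla's conjecture, cf.\ \cite{Sa2}. Section \ref{sec5} derives the explicit statements.

\section{Linked and parallel factors}\label{sec2}

\subsection{Conventions and standard facts}

To avoid passing to subsequences, we fix a non-principal ultrafilter on the set of indices $n$. Limits are taken along it, and an assertion is said to hold if it holds for a set of $n$ in the ultrafilter. ``Fixed'' means independent of $n$, and implied constants are fixed. A bounded sequence $\rho$ then has a limit $\bar\rho$, and a sequence with finitely many values is fixed. It suffices to prove our statements in this interpretation, since a sequence converges precisely when it has the same limit along all such ultrafilters.

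We write $\Ee$ for the average over $t\in\Omega$. By \eqref{dense} the points $t_j$ equidistribute in $\Tt^{k_j}$. Hence, outside a proportion $o(1)$ of $t\in\Omega$,
\begin{equation}\label{step}
\xi_j(t')=\xi_j(t)u_j(v)\quad\text{whenever }t'_j=t_j+v/T_j,\ |v|\ll1.
\end{equation}
Replacing $T_j$ by a number of the same order of magnitude multiplies $\xi_j$ on the right by a convergent element. This affects neither equidistribution nor the conditions \eqref{dense} and \eqref{unlinked}.

By the Howe--Moore theorem \cite{HM}, right translation by $u_j(v)$, $v\neq0$, is mixing on $X_j$, and so is the flow $\alpha_j$. As a consequence \cite[Proposition 2.2.1]{KM},
\begin{equation}\label{horo}
\int_{[0,1]^{k_j}}f\big(\Gamma_jg_ju_j(s)\alpha_j(T_j)\big)\,ds\to\int_{X_j}f\qquad(f\in C_c(X_j)).
\end{equation}

Isomorphisms $\g_j\to\g_l$ preserve the Killing form, so they all have the same determinant up to sign. They therefore form a closed subset of $\Hom(\g_j,\g_l)$, and bounded isomorphisms have bounded inverses. The set $\Comm(\Gamma_j,\Gamma_l)$ is countable by the Borel density theorem. For $\gamma$ in this set, $\Gamma_l\gamma\Gamma_j$ is a finite union of cosets $\Gamma_l\gamma'$, so its bounded subsets are finite. For $y=(\Gamma_1y_1,\dots,\Gamma_dy_d)\in\bX$ we put
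$$\Delta_\gamma(y)=y_l^{-1}\Gamma_l\gamma\Gamma_jy_j\subset\Hom(\g_j,\g_l).$$

\begin{lemma}\label{power}
A unipotent element of $G_j$ that commensurates $\Gamma_j$ has a positive power in $\Gamma_j$.
\end{lemma}

\textbf{Proof.} By a theorem of Margulis \cite[Chapter IX]{Mg}, either $\Gamma_j$ has finite index in its commensurator in $G_j$, and we are done, or $\Gamma_j$ is arithmetic. In the latter case there are an adjoint $\Qq$-simple group $\mathbf H$ and a surjection $\mathbf H(\Rr)^0\to G_j$ with compact kernel which takes the integral points to a group commensurable with $\Gamma_j$. It takes the rational points isomorphically onto the commensurator \cite{Bo}. By the Jordan decomposition, our element comes from a unipotent rational matrix, and such a matrix has an integral power. \qed

\subsection{Graded Lie algebras}

Every $c\in\Hom(\g_j,\g_l)$ is a sum of components $c_e$, $-2\leq e\leq2$, where $c_e$ raises degrees by $e$. We have
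\begin{equation}\label{weights}
\alpha_l(T)^{-1}c\,\alpha_j(T)=\sum_eT^ec_e.
\end{equation}
The entries of $u_j(s)$ are polynomials in $s$ of degree at most $2$.

\begin{lemma}\label{lie}
{\rm(a)} The centralizer of $\g_j^+$ in $\g_j$ is $\g_j^+$, and the subspaces $g\g_j^+$, $g\in G_j$, span $\g_j$.

{\rm(b)} Let $k_j=k_l=k$ and $R_j,R_l\in\GL_k(\Rr)$, and put $c\cdot v=u_l(R_lv)^{-1}c\,u_j(R_jv)$. For every ball $B\subset\Rr^k$ we have, uniformly in $c\in\Hom(\g_j,\g_l)$ and $T\geq1$,
$$\|c\|\ll\sup_{v\in B}\|\alpha_l(T)^{-1}(c\cdot v)\alpha_j(T)\|.$$

{\rm(c)} If $\sigma\in\Aut(\g_j)$ preserves $u_j(s)\g_j^-$ for all $s$, then $\sigma=1$.
\end{lemma}

\textbf{Proof.} We drop the index in (a) and (c).

(a) Let $\kappa$ be the Killing form, which puts $\g^+$ and $\g^-$ in duality, and let $D\in\g^0$ be the element defining the grading. The centralizer $\mathfrak c$ of $\g^+$ is graded and contains $\g^+$. If $Y\in\mathfrak c\cap\g^-$, then $\kappa(Y,Z)=\kappa(Y,[D,Z])=\kappa([Z,Y],D)=0$ for all $Z\in\g^+$, so $Y=0$. By duality $\mathfrak c\cap\g^0$ also commutes with $\g^-$, so it is an ideal of $\g$, hence zero. Finally, the span of the $g\g^+$ is an ideal. Its complementary ideal lies in the abelian algebra $\mathfrak c$, so it is zero.

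(b) By \eqref{weights} it suffices to show that the seminorm $\sup_{v\in B}\max_{e\geq0}\|(c\cdot v)_e\|$ is a norm. Its kernel is unchanged if $B$ is replaced by $\Rr^k$, so it is invariant under the unipotent action of $\Rr^k$. If the kernel is non-zero, it contains a fixed vector $c\neq0$. This map strictly lowers degrees, and $c[Z,Y]=[Z',cY]$ for a linear bijection $Z\mapsto Z'$ from $\g_j^+$ to $\g_l^+$. For $Y\in\g_j^+$ we get $cY\in\g_l^+$ by (a), hence $cY=0$. For $Y\in\g_j^0$ we then get $[Z',cY]=0$, so again $cY=0$. As $c$ also vanishes on $\g_j^-$, we have a contradiction.

(c) The set of $g\in G$ with $\sigma g\g^-=g\g^-$ is analytic and contains $\exp(\g^+)\exp(\g^0\oplus\g^-)$, so it is all of $G$. The automorphisms preserving every $g\g^-$ form a closed group $E$ normalized by $G$. Its Lie algebra is an ideal $\mathfrak e$ of $\g$ that normalizes $\g^-$. Thus $\mathfrak e\cap\g^-$ is an abelian ideal of $\mathfrak e$, hence zero. By duality $\mathfrak e\subseteq\g^0$, so $\mathfrak e=0$. Therefore $E$ is discrete and commutes with $G$, and so it is trivial. \qed

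\subsection{The obstruction}

We say that $j$ and $l$ are \emph{linked} (through $\gamma$) if \eqref{unlinked} fails for some fixed $\gamma$ and $C$. This relation is symmetric.

\begin{prop}\label{necessary}
If two distinct indices are linked, then the points $x(t)$ do not equidistribute.
\end{prop}

\textbf{Proof.} We have $\xi_l(t)^{-1}\gamma\xi_j(t)=\alpha_l(T_l)^{-1}c(t)\alpha_j(T_j)$ with $c(t)$ bounded. So the map $\g_j^+\to\g_l/\g_l^+$ induced by the left side has norm $O(1/T_j)$. For $\delta\geq0$ let $Y_\delta$ be the closed set of $y\in\bX$ such that $\Delta_\gamma(y)$ has an element of norm at most $C$ whose induced map has norm at most $\delta$. Equidistribution would give a positive lower bound for $\mu_\bX(Y_\delta)$, uniformly in $\delta>0$. Hence $Y_0=\bigcap_{\delta>0}Y_\delta$ would have positive measure. But on $Y_0$ we have $\gamma'y_j\g_j^+\subseteq y_l\g_l^+$ for some $\gamma'\in\Gamma_l\gamma\Gamma_j$. By Lemma \ref{lie}(a) these are countably many proper analytic conditions. \qed

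\subsection{Subgroups of tori}

We say that $j$ and $l$ are \emph{parallel} if $T_j\asymp T_l$, $k_j=k_l$, and
\begin{equation}\label{par}
Nh_l=Rh_j\quad\text{for all }h\in\Sigma
\end{equation}
with a fixed integer $N\geq1$ and a fixed non-singular integral matrix $R$. This is an equivalence relation. Let $\mcH_j$ be the group of sequences $h\in\Sigma$ such that $\|Nh_j\|\ll1/T_j$ for some fixed $N\geq1$.

\begin{lemma}\label{tori}
The indices $j$ and $l$ are parallel if and only if $\mcH_j=\mcH_l$.
\end{lemma}

\textbf{Proof.} Parallel indices clearly have the same group. Conversely, suppose that $\mcH_j=\mcH_l$. The preimage $L\subset\Rr^{k_j}$ of $\Sigma_j$ is a lattice with covering radius $O(1/T_j)$. So a reduced basis $(v_r)$ satisfies $|v_r|\leq C/T_j$ with $C$ fixed, and $|\sum c_rv_r|\gg\sum|c_r||v_r|$ for real $c_r$.

We claim that for some fixed $N\geq1$
\begin{equation}\label{lip}
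h\in\Sigma,\quad\|h_j\|\leq C/T_j\quad\Longrightarrow\quad\|Nh_l\|\leq N^2/T_l.
\end{equation}
If not, let $e=e(n)\leq n$ be maximal such that \eqref{lip} fails for $N=e!$, and choose a counterexample $h$. Then $e\to\infty$ and $h\in\mcH_j=\mcH_l$. This gives $\|e!\,h_l\|\ll e!/T_l$, contrary to the choice of $h$.

If $h_j=0$, then by \eqref{lip} all multiples of $Nh_l$ are within $o(1)$ of $0$, so $Nh_l=0$. Hence $h_j\mapsto Nh_l$ defines a homomorphism $\theta:L\to\Tt^{k_l}$ vanishing on $\Zz^{k_j}$. Let $R$ be the linear map sending each $v_r$ to the shortest lift of $\theta(v_r)$. Then $R$ lifts $\theta$, so it is integral and satisfies \eqref{par}.

For integers $1\leq m\leq C/(T_j|v_r|)$ we have $\|mRv_r\|\leq N^2/T_l=o(1)$. By induction on $m$ it follows that $|mRv_r|\leq N^2/T_l$. Taking $m$ maximal we get $|Rv_r|\ll|v_r|T_j/T_l$, so $\|R\|\ll T_j/T_l$. Since $N\Sigma_l$ becomes dense, $R\neq0$, and thus $T_l\ll T_j$. By symmetry $T_j\asymp T_l$. Therefore $R$ is bounded, hence fixed. The density of $N\Sigma_l$ now shows that $R$ has rank $k_l$, so $k_l\leq k_j$. By symmetry equality holds. \qed\\

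Let $j$ and $l$ be parallel, with $k=k_j=k_l$, and put $A=R/N$. For $t\in\Omega$ the \emph{offset}
$$\rho(t)=\{t_l\}-A\{t_j\}\in\Rr^k$$
is bounded in terms of $A$ alone, and its class modulo $N^{-1}\Zz^k$ does not depend on $t$. So it takes $O(1)$ values.

\begin{lemma}\label{shape}
Let $j$ and $l$ be parallel with $T_j=T_l=T$, and linked through $\gamma$. There is a value $\rho$ of the offset such that
$$P(s)=\alpha_l(T)^{-1}u_l(-As-\rho)\,g_l^{-1}\gamma g_j\,u_j(s)\alpha_j(T)$$
is bounded for every fixed $s\in\Rr^k$.
\end{lemma}

\textbf{Proof.} For some value $\rho$ we have $\|P(\{t_j\})\|\leq C$ for a positive proportion of $t\in\Omega$. Now $P$ is a polynomial of degree at most $4$. If the norm of its coefficient vector tended to infinity, then after dividing by this norm we would obtain a non-zero limit polynomial. Since the $\{t_j\}$ equidistribute, it would vanish on a set of positive measure, which is impossible. \qed

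\section{Application of Ratner's theorem}\label{sec3}

This section treats a single class of parallel indices.

\begin{prop}\label{oneclass}
If all indices are parallel and no two distinct indices are linked, then the points $x(t)$, $t\in\Omega$, equidistribute in $\bX$.
\end{prop}

\subsection{Passage to a continuous family}

We may assume that $T_j=T$ and $k_j=k$ for all $j$. We have $Nh_j=R_jh_1$ on $\Sigma$, with a common $N$ and fixed non-singular integral matrices $R_j$. For $v\in\Rr^k$ put
$$\iota(v)=(R_jv)_j\in(\Tt^k)^d,\qquad w(v)=(u_j(R_jv))_j,\qquad W=w(\Rr^k).$$
Let $L\subset\Rr^k$ be the preimage of $\Sigma_1$, so that $\iota(L)\subseteq\Sigma$. Its Voronoi cell $\mathcal F$ has diameter $O(1/T)$. Let $\nu$ be the distribution of $t+\iota(v)$ for independent uniform $t\in\Omega$ and $v\in\mathcal F$. Then $\nu$ is invariant under $\iota(\Rr^k)$, and its projection to each factor $\Tt^k$ is Lebesgue measure.

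Let $\mu$ and $\mu'$ be the weak-$\star$ limits of the images under $x$ of the uniform measure on $\Omega$ and of $\nu$. By \eqref{horo}, $\mu'$ is a probability measure which projects to Haar measure on every $X_j$. Formula \eqref{step} also holds outside a set of $\nu$-measure $o(1)$, so $\mu'$ is $W$-invariant. The same formula gives
$$\mu'=\int\mu.w(v)\,d\lambda(v),$$
where $\lambda$ is the limit of the uniform probability measures on $T\mathcal F$. In particular $\mu$ is a probability measure. Choosing $v\in L$ with $|v|\asymp1/T$, we see that $\mu$ is invariant under $w(v_0)$, where $v_0=\lim Tv\neq0$. So are all its translates $\mu.w(v)$.

Since $\mu_\bX$ is ergodic for $w(v_0)$, it is extremal among the invariant probability measures. Thus $\mu'=\mu_\bX$ implies $\mu=\mu_\bX$. We assume from now on that $\mu'\neq\mu_\bX$, and we will find a linked pair.

\subsection{Joinings}

For $j\neq l$ we use the notation $c\cdot v$ of Lemma \ref{lie}(b), and we write $\mcZ\subset\Hom(\g_j,\g_l)$ for the space of vectors fixed by this action. Note that $\Delta_\gamma(yw(v))=\Delta_\gamma(y)\cdot v$.

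\begin{lemma}\label{graph}
There are $j\neq l$ and $\gamma\in\Comm(\Gamma_j,\Gamma_l)$ such that $\#(\Delta_\gamma(y)\cap\mcZ)=1$ for a set of $y$ of positive $\mu'$-measure.
\end{lemma}

\textbf{Proof.} Since $W$ is ergodic on each $X_j$, almost every ergodic component $\tau$ of $\mu'$ projects to Haar measure on each $X_j$. A positive proportion of the components differ from $\mu_\bX$; consider one of these. Ratner's theorem \cite{Ra2} states that an ergodic $W$-invariant probability measure is invariant under a closed connected subgroup $H\supseteq W$ and carried by a single orbit $yH$. For a set $J$ of indices let $\tau_J$ and $\h_J$ be the projections of $\tau$ and of the Lie algebra of $H$. Then $\tau_J$ is Haar measure exactly when $\h_J=\bigoplus_{j\in J}\g_j$. Choose $J$ minimal such that this fails, so that $\#J\geq2$.

For $j\in J$ the intersection $\h_J\cap\g_j$ is an ideal of $\g_j$. Suppose it is non-zero, and write $G_j=G'\times G''$ with $G'$ the corresponding normal subgroup. The conditional measures of $\tau_J$ on the fibres $X_j$ are $G'$-invariant. The lift of such a measure to $G_j$ is the product of Haar measure on $G'$ and a measure on $G''$ invariant under the projection of $\Gamma_j$. This projection is dense by irreducibility, so the conditional measures are Haar measures. As $\tau_{J\setminus\{j\}}$ is Haar measure, so is $\tau_J$, a contradiction. Hence $\h_J\cap\g_j=0$ for all $j\in J$.

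Suppose that $J$ contains three distinct indices $j,l,l'$, and let $Y,Y'\in\g_j$. By minimality $\h_J$ has elements in $Y+\g_l$ and in $Y'+\g_{l'}$. Their bracket is $[Y,Y']\in\h_J\cap\g_j=0$, which is absurd. Thus $J=\{j,l\}$, and $\h_J$ is the graph of an isomorphism $c:\g_j\to\g_l$. We have $c\in\mcZ$ because $W\subseteq H$.

The measure $\tau_J$ is the invariant probability measure on the orbit $\{(\Gamma_jy_jg,\Gamma_ly_lcgc^{-1})\mid g\in G_j\}$. With $\gamma=y_lcy_j^{-1}$, it follows that $\Gamma_j\cap\gamma^{-1}\Gamma_l\gamma$ is a lattice, so $\gamma\in\Comm(\Gamma_j,\Gamma_l)$. Moreover $c\in\Delta_\gamma(y')$ for all $y'\in yH$. There are only countably many triples $(j,l,\gamma)$. So for one of them $\Delta_\gamma(y)$ meets $\mcZ$ on a set of positive $\mu'$-measure.

Finally, suppose that $y_l^{-1}\gamma'y_j$ and $y_l^{-1}\gamma''y_j$ both lie in $\mcZ$, where $\gamma'\neq\gamma''$ are in $\Gamma_l\gamma\Gamma_j$. Then the automorphism $y_j^{-1}\gamma'^{-1}\gamma''y_j$ commutes with $\exp(\g_j^+)$, so $\gamma'^{-1}\gamma''$ fixes $y_j\g_j^+$ pointwise. By Lemma \ref{lie}(a) this is a proper analytic condition on $y_j$. Since $\mu'$ projects to Haar measure on $X_j$, these conditions define a null set. \qed

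\subsection{Linearization}

Write $\Delta=\Delta_\gamma$. By Lemma \ref{graph} there are $\eta,r>0$ and a compact set $K$ with $\mu'(K)>\eta$ such that for $y\in K$ the set $\Delta(y)\cap\mcZ$ is a single point of norm at most $r$. Let $0<\eps<1$ be small in terms of $\eta$ and $k$. For $\delta>0$ define a norm on $\Hom(\g_j,\g_l)$ by
$$\mcN(c)=\max\Big(\frac{\eps\|c\|}{2r},\ \frac{\dist(c,\mcZ)}\delta\Big).$$
Let $O$ be the open set of $y\in\bX$ such that $\Delta(y)$ has an element with $\mcN<\eps$ and no other element with $\mcN\leq1$.

For small $\delta$ we have $K\subseteq O$. Otherwise, as $\delta\to0$, we would find a convergent sequence of points $y\in K$ for which $\Delta(y)$ has two bounded elements approaching $\mcZ$. They come from two distinct members of a finite subset of $\Gamma_l\gamma\Gamma_j$, so at the limit point $\Delta\cap\mcZ$ would have two elements. We fix such a $\delta$.

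\begin{lemma}\label{dichotomy}
Let $y\in\bX$ and let $B\subset\Rr^k$ be a ball. Either some $c\in\Delta(y)$ satisfies $\mcN(c\cdot v)\leq1$ for all $v\in B$, or the set $E=\{v\in B\mid yw(v)\in O\}$ has volume $O_k(\eps^{1/4}\vol B)$.
\end{lemma}

\textbf{Proof.} We use the Remez inequality \cite{BG}: for a non-zero real polynomial $p$ of degree at most $4$ and a ball $B'\subset\Rr^k$, the subset of $B'$ where $|p|\leq\eps\sup_{B'}|p|$ has volume $O_k(\eps^{1/4}\vol B')$. By applying a linear functional, the same holds for polynomials with values in any normed space.

Assume that the first alternative fails. For $v\in E$ let $c_v\in\Delta(y)$ satisfy $\mcN(c_v\cdot v)<\eps$. Let $B_v$ be the largest closed ball centred at $v$ on which the function $v'\mapsto\mcN(c_v\cdot v')$ is at most $1$. Its radius is at most the diameter of $B$, and the supremum of this function on $B_v$ equals $1$. By the definition of $O$, every $v'\in E\cap B_v$ has $\mcN(c_v\cdot v')<\eps$. Hence $\vol(E\cap B_v)\ll_k\eps^{1/4}\vol B_v$. By the Besicovitch covering theorem, $E$ is covered by a subfamily of the $B_v$ with overlap $O_k(1)$. Summing over it proves the lemma. \qed\\

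We now finish the \textbf{proof of Proposition \ref{oneclass}}. Fix a ball $B$ centred at $0$, so small that $\{t_e\}+R_eB\subset(0,1)^k$ for all $1\leq e\leq d$, outside a set of $t$ of $\nu$-measure at most $\eta/4$. For such $t$ we have $x(t+\iota(v))=x(t)w(Tv)$ for $v\in B$. By the invariance of $\nu$,
$$\lim\int\frac{\vol\{v\in B\mid x(t+\iota(v))\in O\}}{\vol B}\,d\nu(t)=\lim\nu(x^{-1}O)\geq\mu'(O)>\eta.$$
Since $\eps$ is small, the first alternative of Lemma \ref{dichotomy} must hold for the point $x(t)$ and the ball $TB$, for a set of $t$ of $\nu$-measure at least $\eta/2$. For these $t$ there is $\gamma_t\in\Gamma_l\gamma\Gamma_j$ such that $c_t=u_l(-\{t_l\})g_l^{-1}\gamma_tg_ju_j(\{t_j\})$ satisfies
$$\|\alpha_l(T)^{-1}(c_t\cdot v)\alpha_j(T)\|=\big\|\big(\xi_l(t)^{-1}\gamma_t\xi_j(t)\big)\cdot(Tv)\big\|\leq2r/\eps\qquad(v\in B).$$
By Lemma \ref{lie}(b) the $c_t$ are bounded, so the $\gamma_t$ lie in a fixed finite set. Taking $v=0$, we obtain a fixed $\gamma'$ with $\|\xi_l(t)^{-1}\gamma'\xi_j(t)\|\ll1$ on a set of $\nu$-measure $\gg1$. By the definition of $\nu$ and \eqref{step}, such a bound also holds for a positive proportion of $t\in\Omega$. So $j$ and $l$ are linked, contrary to the hypothesis. \qed

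\section{Application of disjointness}\label{sec4}

\subsection{Translates of a horosphere}

Given a sequence $h\in\Sigma$ and a fixed integer $m$, let $(j,m)$ denote a copy of the $j$-th factor with torus coordinate $t_j+mh_j$. Any finite collection of such copies is again a system as in Theorem \ref{main4}: as $t$ runs through $\Omega$, the coordinates run uniformly through a coset of a finite group satisfying \eqref{dense}. Two copies $(j,m)$ and $(l,m')$ are parallel exactly when $j$ and $l$ are. They are linked exactly when $(j,0)$ and $(l,m'-m)$ are.

\begin{lemma}\label{finite}
Let $j$ and $l$ be parallel, possibly equal, and let $h\notin\mcH_l$. Then $(j,0)$ is linked to $(l,m)$ for only finitely many $m\in\Zz$.
\end{lemma}

\textbf{Proof.} We may assume that $T_j=T_l=T$, and we drop the index $l$ from $u_l,\alpha_l,g_l$. For each $m$ in question, Lemma \ref{shape} provides $\gamma_m$, $\rho_m$ and $P_m$. The offsets $\rho_m$ are bounded independently of $m$, and
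\begin{equation}\label{offsets}
\rho_{m'}-\rho_m\in(m'-m)\{h_l\}+N^{-1}\Zz^k.
\end{equation}
For two such integers $m,m'$ put $\sigma=u(-\rho_{m'})g^{-1}\gamma_{m'}\gamma_m^{-1}g\,u(\rho_m)$. Then
\begin{equation}\label{quotient}
P_{m'}(s)P_m(s)^{-1}=\alpha(T)^{-1}u(-As)\,\sigma\,u(As)\alpha(T)
\end{equation}
is bounded for every fixed $s$. By \eqref{weights} the limit $u(-As)\bar\sigma u(As)$ has no component of positive degree, so it preserves $\g_l^-$. Lemma \ref{lie}(c) gives $\bar\sigma=1$, that is,
\begin{equation}\label{unip}
\gamma_{m'}\gamma_m^{-1}=\bar g\,u(\bar\rho_{m'}-\bar\rho_m)\,\bar g^{-1}.
\end{equation}

If $\bar\rho_m=\bar\rho_{m'}$, then $\gamma_m=\gamma_{m'}$, and \eqref{quotient} equals $u(T(\rho_m-\rho_{m'}))$. Since this is bounded, \eqref{offsets} gives $\|N(m'-m)h_l\|\ll1/T$. As $h\notin\mcH_l$, we conclude that $m=m'$. So the $\bar\rho_m$ are distinct.

By \eqref{offsets} and \eqref{unip}, their differences lie in the group
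$$\Lambda=\big\{v\in\Zz\lim\{h_l\}+N^{-1}\Zz^k\mid\bar gu(v)\bar g^{-1}\text{ commensurates }\Gamma_l\big\}.$$
This group is finitely generated. By Lemma \ref{power} there is an integer $e\geq1$ with $\bar gu(e\Lambda)\bar g^{-1}\subseteq\Gamma_l$, so $\Lambda$ is discrete. Since the $\bar\rho_m$ are bounded, there are finitely many of them. \qed

\subsection{A large deviation argument}

We call a function $\phi:\Omega\to[-1,1]$ \emph{deterministic along} $h\in\Sigma$ if the following holds for every fixed $\eps>0$. There are fixed finite sets $\mathcal C_M\subset[-1,1]^M$, with $\log\#\mathcal C_M=o(M)$ as $M\to\infty$, such that for each fixed $M$ the vector $(\phi(t+mh))_{1\leq m\leq M}$ is within $\eps$ of $\mathcal C_M$ in the maximum norm, for all but a proportion $\eps$ of $t\in\Omega$.

\begin{lemma}\label{disjoint}
Let $Z$ be a product of some of the $X_j$. Let $z:\Omega\to Z$ be such that $(z(t+mh))_{1\leq m\leq M}$ equidistributes in $Z^M$ for every fixed $M$. If $\phi$ is deterministic along $h$ and $\psi:Z\to[-1,1]$ is a fixed continuous function of mean zero, then $\Ee\,\phi(t)\psi(z(t))\to0$.
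\end{lemma}

\textbf{Proof.} Since $\Omega+h=\Omega$, we have
\begin{align*}
|\Ee\,\phi(t)\psi(z(t))|&=\Big|\Ee\,\frac1M\sum_{m=1}^M\phi(t+mh)\psi(z(t+mh))\Big|\\
&\leq2\eps+\Ee\max_{c\in\mathcal C_M}\Big|\frac1M\sum_{m=1}^Mc_m\psi(z(t+mh))\Big|.
\end{align*}
The last average tends to the corresponding integral over $Z^M$. There the summands are independent, of mean zero and bounded by $1$. By Hoeffding's inequality \cite{Ho}, their mean exceeds $\eps$ in absolute value with probability at most $2e^{-\eps^2M/2}$. So the limit of the left side is at most $3\eps+2\#\mathcal C_M\,e^{-\eps^2M/2}$. Let $M\to\infty$ and then $\eps\to0$. \qed

\subsection{The induction}

\begin{prop}\label{sufficient}
If no two distinct indices are both parallel and linked, then the points $x(t)$, $t\in\Omega$, equidistribute in $\bX$.
\end{prop}

\textbf{Proof.} We induct on the number of classes of parallel indices, the number of factors being arbitrary. For one class this is Proposition \ref{oneclass}. If there are several classes, Lemma \ref{tori} provides a sequence $h\in\Sigma$ for which both
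$$I=\{j\mid h\in\mcH_j\}\quad\text{and}\quad J=\{j\mid h\notin\mcH_j\}$$
are non-empty. Each is a union of classes, and neither changes when $h$ is replaced by a fixed positive multiple. After such a replacement we may assume two things:
\begin{itemize}
\item for $j\in I$ we have $h_j=v_j/T_j$ with $v_j\in\Rr^{k_j}$ bounded;
\item for parallel $j,l\in J$ and $m\neq m'$, the copies $(j,m)$ and $(l,m')$ are not linked.
\end{itemize}
The second is possible by Lemma \ref{finite}. Write $x=(x_I,x_J)\in X_I\times X_J$.

For fixed $M$, the system of copies $(j,m)$ with $j\in J$ and $1\leq m\leq M$ has fewer classes than the original one. It has no pair of distinct members that is parallel and linked: for $m\neq m'$ we have just arranged this, and for $m=m'$ it is our hypothesis. By induction, $(x_J(t+mh))_{1\leq m\leq M}$ equidistributes in $X_J^M$. Also by induction, $x_I(t)$ equidistributes in $X_I$.

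Let $f:X_I\to[-1,1]$ be continuous with compact support. We claim that $f(x_I(t))$ is deterministic along $h$. Put $S=(u_j(\bar v_j))_{j\in I}$. By \eqref{step} and uniform continuity, for fixed $m$ we have
$$f(x_I(t+mh))=f(x_I(t)S^m)+o(1)$$
outside a proportion $o(1)$ of $t$. Given $\eps$, choose a compact set $K\subset X_I$ containing $x_I(t)$ for all but a proportion $\eps/2$ of $t$. We have $y\exp(Y)S^m=yS^m\exp(S^{-m}Y)$ and $\|S^{-m}\|\ll m^2$. So there is $\delta>0$, independent of $M$, such that
$$|f(y\exp(Y)S^m)-f(yS^m)|\leq\eps/2\qquad(y\in X_I,\ |Y|\leq\delta M^{-2},\ 1\leq m\leq M).$$
We can cover $K$ by $O_{K,\delta}(M^{2\dim X_I})$ sets $\{y\exp(Y)\mid|Y|\leq\delta M^{-2}\}$. The vectors $(f(yS^m))_{1\leq m\leq M}$ attached to their centres form the required set $\mathcal C_M$, and the claim follows.

Lemma \ref{disjoint} now gives $\Ee f(x_I(t))\psi(x_J(t))\to0$ for every bounded continuous $\psi$ of mean zero. Together with the equidistribution of $x_I(t)$, this proves the proposition. \qed\\

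Theorem \ref{main4} follows from Propositions \ref{necessary} and \ref{sufficient}.

\section{The explicit criteria}\label{sec5}

\subsection{Hyperbolic surfaces}

Take $G_j=\PSL_2(\Rr)$, $\Gamma_j=\Gamma$, $u_j=u$ and $\alpha_j(T)=\mathrm{diag}(T^{-1/2},T^{1/2})$. Then $u(s)\alpha_j(T)$ maps $i$ to $s+i/T$, and $\Aut(\g_j)=\PGL_2(\Rr)$ is the isometry group of $\Hh$. Let $\Sigma=\{(ab_j/q)_j\mid a\mods q\}$, which satisfies \eqref{dense} when $T_j\ll q$. If $j$ and $l$ are parallel, then
\begin{equation}\label{rational}
Nb_l\equiv Rb_j\mods q
\end{equation}
with fixed non-zero integers $N,R$, so $s(q;b_lb_j^{-1})$ is bounded.

With $\Omega=\Sigma$, $T_j=q$ and $g_j=1$, Proposition \ref{sufficient} therefore gives the first assertion of Theorem \ref{main1}(a). It also gives Theorem \ref{main2}. Indeed, by compactness any sequence of base points can be written $y_j=\Gamma g_j\alpha_j(q)$ with $g_j$ bounded, and then $\Gamma\xi_j(t)=y_ju([ab_j]_q)$.

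For the remaining statements let $g_j=1$, and suppose that equidistribution fails. Then two distinct indices $j,l$ are parallel and linked, and we may take $T_j=T_l=T$. By Lemma \ref{shape}, for each fixed $s$ the points $\gamma(s+i/T)$ and $As+\rho+i/T$ are at bounded hyperbolic distance. Passing to the limit determines $\gamma$ on the boundary, and then the bound on the distance controls $\rho$:
\begin{equation}\label{affine}
\gamma(s)=As+\bar\rho\quad(s\in\Rr),\qquad|\rho-\bar\rho|\ll1/T.
\end{equation}

\textbf{Proof of Theorem \ref{main1}(b).} If $\Gamma$ is not arithmetic, its commensurator in $\PSL_2(\Rr)$ is discrete by Margulis' theorem. If equidistribution fails, then by \eqref{affine} this group contains the translations by $A^e$ for all $e\in\Zz$, so $A=\pm1$. Now \eqref{rational} gives $\gcd(q,b_l\mp b_j)\geq q/N$, contrary to the hypothesis. \qed\\

\textbf{Proof of Corollary \ref{cor1}.} Here $\mathbf b=(1,b)$, $\Omega=(\beta_1,\beta_2)+\Sigma$ and $\Comm(\Gamma,\Gamma)=\PGL_2(\Qq)$. When the two indices are parallel, we have $(-R,N)\in\Lambda_{q,b}$, and the offsets satisfy $N\rho\equiv N\beta_2-R\beta_1\mods1$.

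If equidistribution fails, then $T_1\asymp T_2$ and \eqref{affine} holds with $\bar\rho\in\Qq$. Multiplying $(-R,N)$ by the denominator of $\bar\rho$ gives a vector $\mathbf n$ showing that the expression in \eqref{crit} is bounded.

Conversely, suppose that this expression is bounded. The minimum is attained at a fixed vector $(-R,N)$. Both entries are non-zero because $q\to\infty$, and we may assume $N>0$. So the indices are parallel. Choose a value $\rho$ of the offset that occurs for a positive proportion of $t$. Then $\bar\rho\in N^{-1}\Zz$ and $|\rho-\bar\rho|\ll1/T_1$. Define $\gamma\in\PGL_2(\Qq)$ by \eqref{affine}. For these $t$, the distance between $\gamma(\{t_1\}+i/T_1)$ and $\{t_2\}+i/T_2$ is bounded and independent of $t$; call its limit $r$. The pairs $(z_1,z_2)$ with $\dist(\gamma'z_1,z_2)=r$ for some $\gamma'\in\Gamma\gamma\Gamma$ form a null set in $X\times X$. As in Proposition \ref{necessary}, equidistribution fails. \qed\\

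The case $\beta_1=\beta_2=0$, $T_1=T_2=q$ gives the converse in Theorem \ref{main1}(a).\\

\textbf{Proof of Corollary \ref{cor2}.} We may assume that $f$ and $\Phi$ take values in $[-1,1]$. Use a single factor with $t=ab/q$ and $T_1=q$. Since $s(q;b)\to\infty$, we have $b/q\notin\mcH_1$. By Lemma \ref{finite} and Proposition \ref{oneclass} there is a fixed $e\geq1$ such that, with $h=eb/q$, the tuples $(x(t+mh))_{1\leq m\leq M}$ equidistribute for every fixed $M$. The map $S^e$ has zero topological entropy, so it has $(M,\delta)$-spanning sets of size $\exp(o(M))$ for every $\delta>0$. Hence, for any sequence of points $y$, the function $ab/q\mapsto\Phi(S^ay)$, $0\leq a<q$, is deterministic along $h$. Lemma \ref{disjoint} completes the proof. \qed

\subsection{Spaces of lattices}

For the \textbf{proof of Theorem \ref{main3}}, let $G_j$ and $\Gamma_j$ be $\SL_{k+1}(\Rr)$ and $\SL_{k+1}(\Zz)$ modulo the centre, with
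$$u_j(s)=\begin{pmatrix}I_k&s\\0&1\end{pmatrix},\qquad\alpha_j(T)=T^{-1/(k+1)}\begin{pmatrix}I_k&0\\0&T\end{pmatrix}.$$
Then $\Zz^{k+1}u_j(\mathbf a/q)\alpha_j(q)=L_q(\mathbf a)$. Take $g_j=1$, $T_j=q$ and $\Omega=\Sigma=\{(B_j\mathbf a/q)_j\mid\mathbf a\in(\Zz/q\Zz)^k\}$. Relation \eqref{par} says that $NB_lB_j^{-1}\equiv R\mods q$. So if all $s^\ast(q;B_lB_j^{-1})$ with $j\neq l$ tend to infinity, no two distinct indices are parallel, and Proposition \ref{sufficient} applies.

Otherwise such a congruence holds for some $j\neq l$ with fixed $N$ and $R$. The matrix $R$ is non-singular, because $\det R\equiv N^k\det(B_lB_j^{-1})\not\equiv0\mods q$. The offsets are bounded and lie in $N^{-1}\Zz^k$, so a fixed value $\rho$ occurs for a positive proportion of $t$. Let $\gamma$ be conjugation by $\left(\begin{smallmatrix}A&\rho\\0&1\end{smallmatrix}\right)\in\GL_{k+1}(\Qq)$. For these $t$ the map $\xi_l(t)^{-1}\gamma\xi_j(t)$ is conjugation by the fixed matrix $\left(\begin{smallmatrix}A&0\\0&1\end{smallmatrix}\right)$. Thus $j$ and $l$ are linked, and equidistribution fails by Proposition \ref{necessary}. \qed

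\end{document}
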